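\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\len}{length}

\begin{document}
\title{On the cactus rank of forms of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernardi and Ranestad bounded the cactus rank of every form of degree $d$ in $n+1$ variables by an explicit number $N_d$. We prove that a general form has cactus rank at least $N_{d-1}$, for all $n\geq3$ and all $d$. Equality holds when $n=3$ and $d$ is odd. For fixed $n\geq4$ we asymptotically halve the remaining gap. For $n=2$ we show that cactus rank and border rank always coincide, which replaces $N_d\sim d^2/4$ by the optimal bound, asymptotic to $d^2/6$.
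\end{abstract}
\maketitle

\section*{Introduction}

The \emph{cactus rank} $cr(F)$ of a form $F\in S=\C[x_0,\ldots,x_n]$ of degree $d$ is the least length of a finite scheme apolar to $F$. It is the scheme length of \cite{IK}, and its name refers to the cactus varieties of \cite{BB}. Allowing only reduced schemes gives the Waring rank. The \emph{border rank} $br(F)$ is the least $r$ for which $F$ can be approximated by sums of $r$ powers of linear forms. We write $cr(n,d)$ for the cactus rank of a general form.

Bernardi and Ranestad \cite[Theorem 3]{BR} proved that every $F$ satisfies
\[
cr(F)\leq N_d:=\binom{n+\lfloor d/2\rfloor}{n}+\binom{n+\lfloor (d-1)/2\rfloor}{n},
\]
and asked for the value of $cr(n,d)$. The classical lower bound is the catalecticant rank $\binom{n+\lfloor d/2\rfloor}{n}$. It is exactly half of $N_d$ in odd degree, and about half when $d$ is large compared with $n$. The gap in even degree is recorded in \cite[Remark 2.1]{KKR}. Other linear rank methods also bound the cactus rank from below, so that $cr(n,d)$ limits what they can prove about border rank \cite{Bu}. Families of local apolar schemes are studied in \cite{BJMR}.

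Our first main result, Theorem \ref{main}, shows that the Bernardi--Ranestad bound is correct to within one step in the degree:
\[
N_{d-1}\leq cr(n,d)\leq N_d\qquad\text{for all } n\geq3,\ d\geq1 .
\]
In particular $cr(n,d)/N_d\to1$ whenever $d/n\to\infty$, whether or not $n$ is bounded. The lower bound is attained for $n=3$ and every odd $d$. For fixed $n\geq4$, Theorem \ref{half} raises it asymptotically to the midpoint of the interval. We do not determine the exact value of $cr(n,d)$ for $n\geq4$.

The proof counts parameters of local apolar schemes by slicing them along a hyperplane. Its main ingredient, proved in Section \ref{products}, is a sharp bound for the colength of a product of ideals. This is a version for colengths of the Minkowski inequality for multiplicities of Teissier \cite{T} and Rees and Sharp \cite{RSh}.

For ternary forms it is the upper bound that can be improved. In Section \ref{ternary} we prove that $cr(F)=br(F)$ for every ternary form, and deduce the largest cactus rank in each degree. This equality fails in five variables \cite{BBw}. See \cite{MV} for further work comparing these ranks.

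\section{Local apolar schemes}\label{local}

Let $T=\C[y_0,\ldots,y_n]$ act on $S$ by differentiation. We regard $F\in S_d$ as a linear functional on $T_d$. For a form $h\in T$, the derivative $h(F)$ is then the functional $q\mapsto F(hq)$. A subscheme $\Gamma\subset\PP^n$ is \emph{apolar} to $F$ if $F$ vanishes on $(I_\Gamma)_d$. The forms of cactus rank at most $r$ make up a constructible set.

Let $R=\C[y_1,\ldots,y_n]$ be the coordinate ring of $\mathbb A^n=\{y_0\neq0\}$, and identify $T_d$ with $R_{\leq d}$. We write $\col$ for the colength of an ideal. For a linear functional $\varphi$ on $R$ and $h\in R$, let $h\varphi$ be the functional $q\mapsto\varphi(hq)$, and put
\[
\varphi^\perp=\{h\in R: h\varphi=0\},\qquad \ell(\varphi)=\col\varphi^\perp .
\]
The \emph{length} $\ell(\varphi)$ is the rank of the bilinear form $\varphi(hq)$.

If a finite scheme $\Gamma\subset\mathbb A^n$ is apolar to $F$, then $F$ extends to a functional $\varphi$ that vanishes on the ideal of $\Gamma$, and $\ell(\varphi)\leq\len\Gamma$. Conversely, $\varphi^\perp$ defines a scheme apolar to the restriction of $\varphi$ to $R_{\leq d}$.

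We call $\varphi$ \emph{local} if this scheme is supported at one point. A functional of finite length is a sum of local ones with distinct supports, and their lengths add up to $\ell(\varphi)$. After translating the support to the origin, we may view the local functionals of length $r$ as a locally closed subset of $\mathbb A^n\times(R/\fm^r)^*$, where $\fm=(y_1,\ldots,y_n)$.

Fix a polynomial $x\in R$ of degree one. For an ideal $J\subset R$ and $t\geq0$, let $J_t$ be the image of $(J:x^t)$ in $R/(x)$. These ideals increase with $t$. If $J$ has finite colength and contains a power of $x$, then
\begin{equation}\label{slices}
\col J_t=\col(J:x^t)-\col(J:x^{t+1}),\qquad \col J=\sum_{t\geq0}\col J_t .
\end{equation}

Let $Y$ be a smooth irreducible variety of local functionals of length $r$. A tangent vector at $\varphi\in Y$ defines a functional on $R$, by differentiating the functions $\varphi\mapsto\varphi(q)$. Let $J$ be the largest ideal on which all these functionals vanish, and let $I=\varphi^\perp$.

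\begin{lem}\label{tangent}
For general $\varphi\in Y$ we have $\dim Y\leq\col J$. If the lengths $\ell(x^t\varphi)$ are constant near $\varphi$, then $J\supset x^t(I:x^t)^2$, and hence $J_t\supset I_t^2$, for all $t\geq0$.
\end{lem}

\begin{proof}
The functions $\varphi\mapsto\varphi(q)$ separate the points of $Y$. In characteristic zero their differentials therefore span the cotangent space at a general point. This gives the first assertion.

The kernel of the bilinear form $\varphi(x^thq)$ is $(I:x^t)$. On $R_{\leq e}$, for large $e$, these forms have constant rank. The derivative of a family of symmetric matrices of constant rank vanishes on any two vectors of the kernel. This gives the second assertion.
\end{proof}

For the use of $I^2$ to bound tangent spaces, see \cite[Chapter 3]{IK}.

\section{The colength of a product of ideals}\label{products}

Put $B_0=1$ and
\[
B_m(x)=\frac{x(x+1)\cdots(x+m-1)}{m!},\qquad\text{so that}\qquad B_{m+1}(x)-B_{m+1}(x-1)=B_m(x).
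\]
For an ideal $\fa$ of finite colength in $\C[[z_1,\ldots,z_m]]$, with $m\geq1$, define a real number $\nu(\fa)\geq0$ by
\[
\col\fa=B_m(\nu(\fa)).
\]
The $k$-th power of the maximal ideal has $\nu=k$, and every proper ideal has $\nu\geq1$.

A monomial ideal is \emph{strongly stable} if the set of monomials outside it is closed under replacing a factor $z_j$ by $z_i$ with $i<j$. The next lemma is a numerical form of Macaulay's growth theorem, and we include its short proof.

\begin{lem}\label{restrict}
Let $\fa$ be a strongly stable ideal of finite colength in $m+1\geq2$ variables, and let $\bar\fa$ be its restriction to $z_{m+1}=0$. Then $\nu(\bar\fa)\geq\nu(\fa)$.
\end{lem}

\begin{proof}
We use induction on $m$, and may assume that $\fa$ is proper. Let $E_t$ be the set of monomials $u$ in $z_1,\ldots,z_m$ with $uz_{m+1}^t\notin\fa$. Write $|E_t|=B_m(\alpha_t)$, so that $\alpha_0=\nu(\bar\fa)$.

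Suppose that $E_{t+1}\neq\emptyset$, and let $E^{(j)}$ consist of its monomials in $z_1,\ldots,z_j$. By induction, $|E^{(j)}|\geq B_j(\alpha_{t+1})$ for $1\leq j\leq m$. By stability, $E_t$ contains the disjoint sets $\{1\},z_1E^{(1)},\ldots,z_mE^{(m)}$. Hence
\[
|E_t|\geq\sum_{j=0}^mB_j(\alpha_{t+1})=B_m(\alpha_{t+1}+1),
\]
that is, $\alpha_t\geq\alpha_{t+1}+1$. If $E_e$ is the last nonempty set, then $\alpha_0\geq e+1$ and
\[
\col\fa\leq\sum_{t=0}^eB_m(\alpha_0-t)=B_{m+1}(\alpha_0)-B_{m+1}(\alpha_0-e-1)\leq B_{m+1}(\alpha_0).\qedhere
\]
\end{proof}

Fix $m\geq1$, and write $f=B_m$, $g=B_{m+1}$ and $x_+=\max(x,0)$. For real $a,\delta\geq1$ define $G(a,\delta)>0$ by
\[
f(G(a,\delta))=g(a)-g((a-\delta)_+).
\]
This function is nondecreasing in $\delta$.

\begin{lem}\label{super}
For $a,a',\delta\geq1$ we have $G(a,\delta)+G(a',\delta)\leq G(a+a',\delta)$.
\end{lem}

\begin{proof}
It suffices to show that $G(a,\delta)/a$ is nondecreasing in $a$. By differentiation, this follows from the inequality
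\begin{equation}\label{key}
a\bigl(g'(a)-g'(b)\bigr)\geq cf'(c)\qquad\text{for } 0\leq b\leq a-1,\quad f(c)=g(a)-g(b),\quad c>0.
\end{equation}
Indeed, for $a>\delta$ take $b=a-\delta$, and for $a<\delta$ take $b=0$ and use $g'(0)>0$.

Fix $a$, and parametrize $b$ and $c$ by $g(b)=g(a-1)-y$ and $f(c)=f(a)+y$, where $0\leq y\leq g(a-1)$. Let $H(y)$ be the left side of (\ref{key}) minus the right side. Then $H(0)=0$, and we show that $H'(0)\geq0$ and $H''\geq0$.

By Rolle's theorem, the roots of $g'$ and $f'$ are $-\xi_0,\ldots,-\xi_{m-1}$ and $-\zeta_0,\ldots,-\zeta_{m-2}$, with $\xi_j,\zeta_j\in(j,j+1)$. We have
\[
H'=a\frac{g''(b)}{g'(b)}-1-c\frac{f''(c)}{f'(c)}=\sum_j\frac a{b+\xi_j}-1-\sum_j\frac c{c+\zeta_j}.
\]
Put $s_i=\sum_{j=0}^{m-1}(a+j)^{-i}$. Then
\[
\frac{f'(a)}{f(a)}=s_1,\qquad \frac{f''(a)}{f(a)}=s_1^2-s_2,\qquad s_1\geq\frac m{a+m},\qquad s_2\geq\frac{s_1^2}m .
\]
The identity $(m+1)g(x-1)=(x-1)f(x)$ gives
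\[
H'(0)=a\,\frac{(a-1)(s_1^2-s_2)+2s_1}{(a-1)s_1+1}-1-a\,\frac{s_1^2-s_2}{s_1}
=\frac{s_1^2+as_2-s_1}{s_1((a-1)s_1+1)} .
\]
The numerator is at least $s_1(s_1(1+a/m)-1)\geq0$. The same identity gives
\[
g'(a-1)=\frac{a-1+1/s_1}{m+1}\,f'(a)\leq\frac am\,f'(a).
\]
Since $b+\xi_j\leq a+j\leq c+\zeta_j$ and $\zeta_j\leq m$, we conclude that
\[
H''=\frac a{g'(b)}\sum_j\frac1{(b+\xi_j)^2}-\frac1{f'(c)}\sum_j\frac{\zeta_j}{(c+\zeta_j)^2}
\geq s_2\Bigl(\frac a{g'(a-1)}-\frac m{f'(a)}\Bigr)\geq0.\qedhere
\]
\end{proof}

\begin{prop}\label{mink}
Any two ideals of finite colength in a power series ring over $\C$ satisfy
\[
\nu(\fa\fb)\leq\nu(\fa)+\nu(\fb).
\]
\end{prop}

\begin{proof}
Replace each ideal by its ideal of lowest degree forms, and then by its initial ideal in common general coordinates. This preserves the colengths of $\fa$ and $\fb$, and can only increase that of their product. Generic initial ideals in characteristic zero are strongly stable \cite[Theorems 15.20 and 15.23]{E}, so we may assume that $\fa$ and $\fb$ are.

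The statement is clear in one variable, and when one of the ideals is the unit ideal. We use induction on the number $m+1$ of variables, and then on $\col\fa+\col\fb$. Put $z=z_{m+1}$. The ideals $\bar\fa$ and $(\fa:z)$ are strongly stable, and $\col\fa=\col\bar\fa+\col(\fa:z)$. The same holds for $\fb$. Write
\[
\nu(\fa)=a,\qquad \nu(\fa:z)=a-\delta,\qquad \nu(\fb)=a',\qquad \nu(\fb:z)=a'-\delta',
\]
where we may assume $\delta\geq\delta'$. By Lemma \ref{restrict},
\[
g(a')-g(a'-\delta')=\col\bar\fb\geq f(a')=g(a')-g(a'-1),
\]
so $\delta'\geq1$. Thus $\nu(\bar\fa)=G(a,\delta)$ and $\nu(\bar\fb)\leq G(a',\delta)$. Since $(\fa\fb:z)\supset(\fa:z)\fb$, the induction hypotheses and Lemma \ref{super} give
\begin{align*}
\col(\fa\fb)&\leq\col(\bar\fa\bar\fb)+\col((\fa:z)\fb)\\
&\leq f(G(a+a',\delta))+g(a+a'-\delta)=g(a+a').\qedhere
\end{align*}
\end{proof}

Equality holds for powers of the maximal ideal.

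\section{General forms}\label{general}

Let $n\geq3$ and $m=n-1$. Define $\Phi:[0,\infty)\to[0,\infty)$ by $\Phi(B_m(x))=B_m(2x)$. Then $\Phi(0)=0$ and $\Phi(1)=n$. The function $\Phi$ is increasing and convex, because its derivative is $2B_m'(2x)/B_m'(x)$ and the roots of $B_m'$ are real and negative.

Let $\varphi$ be a local functional supported at $p$. Put $I=\varphi^\perp$ and $x=y_1-y_1(p)$. The \emph{type} of $\varphi$ is the sequence $b_t=\col I_t$. By (\ref{slices}),
\[
b_t=\ell(x^t\varphi)-\ell(x^{t+1}\varphi),\qquad b_0\geq b_1\geq\cdots,\qquad \sum_tb_t=\ell(\varphi).
\]

\begin{lem}\label{count}
The local functionals of type $(b_t)$, with arbitrary support, depend on at most $1+\sum_t\Phi(b_t)$ parameters.
\end{lem}

\begin{proof}
Translation in the direction of $y_1$ accounts for one parameter, so we may fix $x=y_1$. Apply Lemma \ref{tangent} to a smooth irreducible stratum $Y$ of the resulting family. The ideal $J$ contains $I^2$, so (\ref{slices}) applies to it. With Proposition \ref{mink} we get
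\[
\dim Y\leq\sum_t\col J_t\leq\sum_t\col(I_t^2)\leq\sum_t\Phi(b_t).\qedhere
\]
\end{proof}

\begin{lem}\label{derivative}
If $d\geq2$ and $F\in S_d$ is general, then
\[
cr\bigl((y_1-cy_0)(F)\bigr)\geq cr(n,d-1)-1\qquad\text{for every } c\in\C .
\]
\end{lem}

\begin{proof}
Let $W\subset S_{d-1}$ be the closure of the set of forms of cactus rank at most $cr(n,d-1)-2$. Suppose that $W$ has a component $W'$ of codimension one. The closure of $W'+\{l^{d-1}:l\in S_1\}$ is irreducible. It strictly contains $W'$, since the powers span $S_{d-1}$. It is therefore all of $S_{d-1}$, which contradicts the definition of $cr(n,d-1)$.

So $W$ has codimension at least two. Each map $y_1-cy_0:S_d\to S_{d-1}$ is linear and surjective. Hence the union over $c$ of the preimages of $W$ has codimension at least one.
\end{proof}

\begin{thm}\label{main}
For all $n\geq3$ and $d\geq1$,
\[
N_{d-1}\leq cr(n,d)\leq N_d .
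\]
If $n=3$ and $d$ is odd, then $cr(n,d)=N_{d-1}$.
\end{thm}

\begin{proof}
The upper bound is \cite[Theorem 3]{BR}. We prove the lower bound by induction on $d$. It is clear for $d\leq2$, since $cr(n,1)=1$ and $cr(n,2)=n+1$. Let $d\geq3$, and put $j=\lfloor(d-1)/2\rfloor$ and
\[
\beta=N_{d-1}-N_{d-2}=B_m(j+1),\qquad Q=\Phi(\beta)=\binom{n+2j}{n-1},
\]
\[
\lambda=\max\Bigl\{n+1,\frac{1+Q}\beta\Bigr\}.
\]

Suppose that $r=cr(n,d)<N_{d-1}$. Every scheme of length at most $r$ misses one of $nr+1$ fixed hyperplanes in general position. Hence the forms with an apolar scheme of length at most $r$ in $\mathbb A^n$ are dense. Take such a form $F$ that satisfies Lemma \ref{derivative}. It is the restriction of a sum $\varphi=\sum_p\varphi_p$ of local functionals of total length at most $r$.

Let $(b_t)$ be the type of one summand $\varphi_p$, and let $c=y_1(p)$. The form $(y_1-cy_0)(F)$ is a restriction of $(y_1-c)\varphi$, whose length is at most $r-b_0$. By Lemma \ref{derivative} and induction, $r-b_0\geq N_{d-2}-1$. Thus $b_t\leq b_0\leq\beta$ for all $t$.

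By convexity, $1+\Phi(b)\leq\lambda b$ for $1\leq b\leq\beta$. So Lemma \ref{count} shows that each $\varphi_p$ lies in a family of dimension at most $\lambda\ell(\varphi_p)$. Only finitely many lists of types occur, and therefore
\[
\dim S_d\leq\lambda r<\lambda N_{d-1}.
\]
We reach a contradiction by showing that $\lambda N_{d-1}\leq\dim S_d$.

First, let $u=n+2j$ if $d$ is odd and $u=2n+2j$ if $d$ is even. Then $N_{d-1}=u\beta/n$. The number $n\dim S_d/Q$ equals $n+d$ in the odd case and $(n+d-1)(n+d)/d$ in the even case, so it is at least $u+1$. Also $Q\geq\binom{n+2j}2\geq2(n+2j)\geq u$. Hence
\[
\frac{1+Q}\beta\,N_{d-1}=\frac{u(1+Q)}n\leq\frac{(u+1)Q}n\leq\dim S_d .
\]

Second, we show that $(n+1)N_{d-1}\leq\dim S_d$. For $n=3$ the left side equals $\dim S_d$ if $d$ is odd, and equals $d(d+2)(d+4)/6<\dim S_d$ if $d$ is even. When $n$ increases by one, $\dim S_d$ is multiplied by $(n+1+d)/(n+1)$, and $N_{d-1}$ by at most $(n+1+j)/(n+1)$. Their ratio is thus multiplied by at least
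\[
\frac{n+2+2j}{n+1+j}\geq\frac{n+2}{n+1},
\]
and the inequality follows for all $n\geq3$. This proves the lower bound.

Finally, let $n=3$ and let $d$ be odd. By the Alexander--Hirschowitz theorem \cite{AH}, a general form has Waring rank $\dim S_d/4=N_{d-1}$. So equality holds.
\end{proof}

\begin{cor}
For $n\geq3$ we have $cr(n,d)\geq\frac d{n+d}N_d$. If $d$ is even, then
\[
\frac{cr(n,d)}{N_d}\geq\max\Bigl\{\frac d{n+d},\ \frac{2n+d}{2n+2d}\Bigr\}\geq\frac23 .
\]
\end{cor}

\begin{proof}
The ratio $N_{d-1}/N_d$ is $d/(n+d)$ for even $d$, and $(n+d-1)/(2n+d-1)\geq d/(n+d)$ for odd $d$. The second entry of the maximum is the catalecticant bound.
\end{proof}

If the hyperplane $x=0$ is general, consecutive ideals $J_t$ are related. This gives another half step.

\begin{thm}\label{half}
Fix $n\geq4$. As $d\to\infty$,
\[
cr(n,d)\geq N_d-\Bigl(\frac12+o(1)\Bigr)(N_d-N_{d-1}).
\]
\end{thm}

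\begin{proof}
Let $P=P(r)$ be the dimension of the set of all local functionals of length $r$, and put $e(r)=2^mr-P(r)$. The polynomial
\[
\Delta(v)=2^mB_m(v/2)-B_m(v)
\]
has nonnegative coefficients and leading term $\binom m2v^{m-1}/m!$. For $b\geq1$ we thus have $2^mb-\Phi(b)\geq\Delta(2)=2^m-n\geq2$. By Lemma \ref{count}, $e(r)\geq1$ for all $r\geq1$. We claim that, as $P\to\infty$,
\begin{equation}\label{excess}
e(r)\geq(\gamma-o(1))P^{m/n},\qquad\text{where}\quad \gamma=\frac{n-2}2\cdot\frac{(n!)^{m/n}}{m!}.
\end{equation}

Choose a smooth irreducible family $Y$ of dimension $P-n$, consisting of functionals of length $r$ supported at the origin. Choose a general $\varphi\in Y$, and then a general linear form $x$. Both parts of Lemma \ref{tangent} apply. Put $\mu_t=\nu(J_t)$. Proposition \ref{mink} gives $\mu_t\leq2\nu(I_t)$, so
\[
r\geq\sum_tB_m(\mu_t/2).
\]

The ideal $J$ does not depend on $x$. Hence multiplication by $x^{t+1}$ on $R/J$ has maximal rank among all $(t+1)$-st powers of linear forms. Differentiating with respect to $x$, we see that $x^ty_i$ maps its kernel into its image. This says that $\fm J_{t+1}\subset J_t$. By Proposition \ref{mink},
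\[
\mu_{t+1}\leq\mu_t\leq\mu_{t+1}+1 .
\]

Define $z$ by $\sum_{t\geq0}B_m((z-t)_+)=\col J$, and put $u_t=B_m(\mu_t)$ and $v_t=B_m((z-t)_+)$. These two sequences have the same sum. Since $\mu_t+t$ is nondecreasing, there is $t_0$ such that
\[
u_{t_0}\leq u_t\leq v_t\quad(t<t_0),\qquad v_t\leq u_t\leq u_{t_0}\quad(t\geq t_0).
\]
Let $\sigma$ be the slope of the concave function $\Phi^{-1}$ at $u_{t_0}$. In both ranges, $\Phi^{-1}(u_t)-\Phi^{-1}(v_t)\geq\sigma(u_t-v_t)$. Summing over $t$ gives $r\geq\sum_tB_m((z-t)_+/2)$. Therefore
\[
2^mr-\col J\geq\sum_t\Delta((z-t)_+)=\Bigl(\frac{n-2}2+o(1)\Bigr)\frac{z^m}{m!}.
\]
Since $\col J\sim z^n/n!$ and $\col J\geq P-n$, this proves (\ref{excess}).

Put $D=\dim S_d$ and fix $0<\varepsilon<\gamma$. By (\ref{excess}) and the bound $e(r)\geq1$, for all sufficiently large $d$ we have
\[
e(r)\geq(\gamma-\varepsilon)D^{-1/n}\min\{P(r),D\}\qquad\text{for every } r\geq1 .
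\]
Decomposing into local functionals as before, we find lengths $r_i$ with $\sum r_i\leq cr(n,d)$ and $\sum P(r_i)\geq D$. Hence $2^mcr(n,d)\geq D+(\gamma-\varepsilon)D^{m/n}$. As $\varepsilon$ is arbitrary,
\[
2^mcr(n,d)\geq D+\Bigl(\frac{n-2}2-o(1)\Bigr)\frac{d^m}{m!}.
\]
The theorem follows by comparison with the expansions
\[
2^mN_d=D+\frac{n-1}2\,\frac{d^m}{m!}+O(d^{m-1}),\qquad
2^mN_{d-1}=D+\frac{n-3}2\,\frac{d^m}{m!}+O(d^{m-1}).\qedhere
\]
\end{proof}

\begin{question}
For fixed $n\geq4$, is $N_d-cr(n,d)$ bounded as $d\to\infty$?
\end{question}

\section{Ternary forms}\label{ternary}

Let $n=2$, so that $N_d=\lfloor(d+2)^2/4\rfloor$. By \cite{AH}, the largest border rank in degree $d$ is
\[
A_d=\Bigl\lceil\frac{(d+1)(d+2)}6\Bigr\rceil\quad(d\neq2,4),\qquad A_2=3,\quad A_4=6 .
\]
Every finite subscheme of the plane is smoothable \cite{Fo}, and the length of a smoothable apolar scheme bounds the border rank \cite[Lemma 5.17]{IK}. Hence $br(F)\leq cr(F)$.

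\begin{lem}\label{border}
For $F\in S_d$ and a nonzero form $h\in T$ of degree $c\geq1$,
\[
br(F)\leq br(h(F))+\bigl\lceil\tfrac12\dim(T/(h))_d\bigr\rceil .
\]
\end{lem}

\begin{proof}
Let $\rho=br(h(F))$, which is zero if $c>d$. Consider the pairs $(h',F')$ with $0\neq h'\in T_c$ and $br(h'(F'))\leq\rho$. They form an irreducible variety, because each map $h':S_d\to S_{d-c}$ is surjective. Since a bound on border rank is a closed condition, it suffices to treat a general pair.

For such a pair, $h'$ defines an integral curve, and $h'(F')=\sum_{i=1}^\rho l_i^{d-c}$ with the points $[l_i]$ off this curve. For suitable scalars $a_i$, the form $F'-\sum a_il_i^d$ is annihilated by $h'$. It therefore lies in the linear span of the $d$-th Veronese image of the curve, a vector space of dimension $\dim(T/(h))_d$. Secant varieties of integral curves have the expected dimension, and the lemma follows.
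\end{proof}

The next proof uses the classical description of secant spaces of a curve by subsheaves of a rank two extension, as in \cite{LN}. We apply it to curves that may be reducible or nonreduced.

\begin{thm}\label{plane}
Every ternary form $F$ satisfies $cr(F)=br(F)$. In particular, the largest cactus rank of a ternary form of degree $d\geq1$ is $A_d$.
\end{thm}

\begin{proof}
Let $r=br(F)\geq1$. There is a form $F_t$ over $\C[[t]]$ with $F_0=F$ that is apolar to a set $\Gamma$ of $r$ points over $\C((t))$. Choose $e$ with $\binom{e+1}2\leq r<\binom{e+2}2$. Some form $p_t$ of degree $e$ vanishes on $\Gamma$. We scale it to have coefficients in $\C[[t]]$ and $p_0\neq0$. It defines a flat family $\mathcal X$ of plane curves, with special fibre $X$ and relative dualizing sheaf $\omega=\OO_{\mathcal X}(e-3)$.

The form $F_t$ is a functional on $H^0(\OO_{\mathcal X}(d))$. By Serre duality it is the connecting homomorphism of an extension
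\[
0\to\omega\to\mathcal E\to\OO_{\mathcal X}(d)\to0 .
\]
On the generic fibre, let $\mathcal I$ be the ideal sheaf of $\Gamma$. Since $F_t$ vanishes on $H^0(\mathcal I(d))$, duality shows that the extension splits over $\mathcal I(d)$. So $\mathcal I(d)$ lifts to a subsheaf of the generic fibre of $\mathcal E$. Its flat limit is a subsheaf $\mathcal L\subset\mathcal E|_X$ with Hilbert polynomial
\begin{equation}\label{hilb}
\chi(\mathcal L(k))=\chi(\OO_X(d+k))-r .
\end{equation}
Let $\mathcal K$ and $\mathcal M$ be the kernel and the image of $\mathcal L\to\OO_X(d)$.

Every ideal sheaf on $\PP^2$ containing $p_0$ is the product of a factor of $p_0$ and the ideal sheaf of a finite scheme. Thus $\mathcal M=(g\mathcal I_W/(p_0))(d)$, where $W$ is finite and $g$ divides $p_0$. Put $s=\deg g\leq e$. Likewise $\mathcal K$ has finite colength in $u\,\OO_X(e-3)$ for some factorization $p_0=ug'$. Comparing leading coefficients in (\ref{hilb}) gives $\deg g'=s$.

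Let $C$ and $C'$ be the curves defined by $g$ and $g'$. Then $\mathcal K$ has finite colength in $\OO_{C'}(s-3)$. It is therefore annihilated by $g'$, and $\chi(\mathcal K)\leq s(s-3)/2$. Now (\ref{hilb}) with $k=0$ gives
\begin{equation}\label{drop}
r-\len W=\chi(\OO_C(d))-\chi(\mathcal K)\geq s(d+3-s).
\end{equation}

The restriction of $F$ to $H^0(\mathcal M)$ factors through the connecting homomorphism $H^0(\mathcal M)\to H^1(\mathcal K)$. Since $g'\mathcal K=0$, this homomorphism vanishes on $g'H^0(\mathcal M(-s))$. Hence $F(gg'q)=0$ for all $q\in(I_W)_{d-2s}$. In other words, $W$ is apolar to $(gg')(F)$. If $s=0$, this gives $cr(F)\leq r$, as required.

It remains to exclude $s\geq1$. We have $s(s+1)\leq e(e+1)\leq2r$ and $s(d+3-s)\leq r$. Adding these gives
\[
s(d+4)\leq3r\leq3A_d<\tfrac12(d+3)(d+4).
\]
So $2s\leq d+2$, and therefore $\dim(T/(gg'))_d=s(2d+3-2s)$. Lemma \ref{border} with $h=gg'$, together with (\ref{drop}), now yields
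\[
br(F)\leq\len W+s(d-s)+\lceil3s/2\rceil\leq r-\lfloor3s/2\rfloor<r,
\]
a contradiction.
\end{proof}

\begin{thebibliography}{BJMR}

\bibitem[AH]{AH} J. Alexander, A. Hirschowitz, Polynomial interpolation in several variables, J. Algebraic Geom. 4 (1995), 201--222.

\bibitem[BJMR]{BJMR} A. Bernardi, J. Jelisiejew, P. Macias Marques, K. Ranestad, On polynomials with given Hilbert function and applications, arXiv:1211.7306.

\bibitem[BR]{BR} A. Bernardi, K. Ranestad, On the cactus rank of cubics forms, arXiv:1110.2197.

\bibitem[BB1]{BB} W. Buczy\'nska, J. Buczy\'nski, Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes, J. Algebraic Geom. 23 (2014), 63--90.

\bibitem[BB2]{BBw} W. Buczy\'nska, J. Buczy\'nski, On differences between the border rank and the smoothable rank of a polynomial, Glasgow Math. J. 57 (2015), 401--413.

\bibitem[Bu]{Bu} J. Buczy\'nski, Cactus barriers, arXiv:2602.11309.

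\bibitem[E]{E} D. Eisenbud, Commutative Algebra with a View Toward Algebraic Geometry, Springer, 1995.

\bibitem[Fo]{Fo} J. Fogarty, Algebraic families on an algebraic surface, Amer. J. Math. 90 (1968), 511--521.

\bibitem[IK]{IK} A. Iarrobino, V. Kanev, Power Sums, Gorenstein Algebras, and Determinantal Loci, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[KKR]{KKR} G. Kapustka, M. Kapustka, K. Ranestad, Variety of apolar schemes to powers of quadrics, arXiv:2409.13352.

\bibitem[LN]{LN} H. Lange, M. S. Narasimhan, Maximal subbundles of rank two vector bundles on curves, Math. Ann. 266 (1983), 55--72.

\bibitem[MV]{MV} T. Ma\'ndziuk, E. Ventura, Border apolarity and varieties of sums of powers, preprint, 2023.

\bibitem[RS]{RSh} D. Rees, R. Y. Sharp, On a theorem of B. Teissier on multiplicities of ideals in local rings, J. London Math. Soc. 18 (1978), 449--463.

\bibitem[T]{T} B. Teissier, Sur une in\'egalit\'e \`a la Minkowski pour les multiplicit\'es, Ann. of Math. 106 (1977), 38--44.

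\end{thebibliography}
\end{document}
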